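# Vacuum-Limited All-Optical Switching with a Marginal Supersolid of Light

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recently proposed optical switch toggles a microcavity between a uniform photon fluid and a supersolid, with a contrast of 124 dB in noise-free simulations. We show that vacuum fluctuations reduce this value to about 55 dB, and we find a regime of the same model that removes the limitation. The electron drift is set just above the value at which the photon–photon interaction first turns attractive, and the hold beam is lowered to a few times the minimum power allowed by energy conservation. For any loss rate and large enough pump detuning $\Omega$, we prove that a strongly modulated supersolid exists and is stable in two dimensions, whatever the cavity size. Its contrast per stored photon, vacuum noise included, grows as $\Omega^4$. At the original photon number and lifetime, the leading-order contrast is at least 126 dB for $\Omega=50$ and 138 dB for $\Omega=100$, with 17 times less hold power. A shaped pulse writes the state with no nucleation delay, and a large cavity stores arbitrarily many optically selected states at fixed bias.

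---

*Introduction* — Driven nonlinear cavities offer two resources for controlling light with light, bistability [1] and transverse pattern formation [2,3]. Figueiredo, Mendonça and Terças combined them in a microcavity containing a drifting two-dimensional electron gas (2DEG) [4,5]. Their OFF state is uniform, and their ON state is a stripe supersolid that emits Bragg beams. They report a contrast of 124 dB, against 5–30 dB for the platforms they survey, and a switching time of about 50 ps. They also caution that the contrast is a noise-free upper bound.

One source of noise cannot be engineered away. The interaction that crystallizes the ON state also converts pump photons into pairs [6], and these pairs enter the Bragg port while the switch is OFF. The relevant figure of merit is therefore the contrast above this vacuum floor.

In this Letter we compute the floor and show how to lower it by an arbitrarily large factor. The idea is to crystallize the light at a wavevector where the interaction almost vanishes. A dense ON state still orders there, while a dilute OFF state emits almost no pairs. The difficulty is to show that such a crystal survives under a weak hold beam.

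The closest rigorous results concern the one-dimensional Lugiato–Lefever equation, either at small amplitude [7] or at weak damping and forcing [8,9]. From Refs. [8,9] we borrow the observation that uniform loss only shifts a Hamiltonian spectrum, and our slope criterion is of the Vakhitov–Kolokolov type [10]. Here neither the modulation nor the loss is small. All results are analytic, with proofs in the Supplemental Material (SM).

*Model* — We use the equation and units of Ref. [4], with coupling $\alpha=1$, on a periodic planar cavity:

$$
i\partial_t\mathcal E=\left[-\tfrac12\nabla^2-i\kappa-\Omega+g*|\mathcal E|^2\right]\mathcal E+\Gamma. \tag{1}
$$

Here $\kappa$ is the loss rate and $\Gamma$ the pump amplitude. Brackets denote spatial averages, $\|\mathcal E\|^2=\langle|\mathcal E|^2\rangle$, and $N$ is the mean ON density. As in Ref. [4], "supersolid" means a coherent, spontaneously modulated state whose overall phase is locked by the pump.

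The kernel is the real part of the Doppler-shifted Lindhard function [5,11],

$$
g(\mathbf k)=\frac2k\left[h\!\left(\tfrac k2+u\cos\vartheta\right)+h\!\left(\tfrac k2-u\cos\vartheta\right)\right]. \tag{2}
$$

The angle $\vartheta$ is measured from the drift. The function $h$ is odd, with $h(y)=y$ for $0\le y\le1$ and $h(y)=y-\sqrt{y^2-1}$ for $y>1$. In the convention of Ref. [5], $u=2v_0/v_F$. The choice $u=0.9$ reproduces the values $g(0)=2$ and $g(k^*=0.42)=-0.294$ of Ref. [4].

Attraction first appears at $u_c=\sqrt3/2$. At this drift $g$ touches zero at a single pair of wavevectors $\pm\mathbf q_0$ along the current, with $q_0=1/\sqrt3$ (SM, Sec. I). We call the regime just above $u_c$ *marginal*.

*Bistability and Switching Protocol* — We fix two constants $\gamma$ and $\lambda$, and set the hold drive and the drift by

$$
N_*=\Omega/2,\qquad \Gamma_{\rm hold}=-\gamma\sqrt{N_*},\qquad N_*\,g(\mathbf q_0)=-\lambda. \tag{3}
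$$

The sign of $\Gamma_{\rm hold}$ is a phase convention. For large $\Omega$, every density harmonic except the one near $\pm\mathbf q_0$ has a stiffness of order $\Omega$ and freezes out. With $x$ measured along the stripe wavevector $\mathbf q$, the ON state tends to

$$
\mathcal E_{\rm ON}=\sqrt{N_*}\,Re^{i\varphi},\qquad R^2=\rho=1+s\cos qx. \tag{4}
$$

The phase obeys the continuity equation

$$
-(\rho\varphi')'+2\gamma R\sin\varphi=2\kappa\rho. \tag{5}
$$

The modulation depth $s$ solves $\Lambda(s)=\lambda$, where

$$
\Lambda(s)=\frac2s\langle B\cos qx\rangle,\qquad B=-\frac{R''}{2R}+\frac{\varphi'^2}{2}-\frac{\gamma\cos\varphi}{R}. \tag{6}
$$

**Main result.** *Fix $\kappa>0$, $\gamma>\sqrt2\,\kappa$ and $s_*\in(0,1)$ such that, at $q=q_0$, $\lambda\equiv\Lambda(s_*)>0$ and $\Lambda'(s_*)>0$. There are constants $b>0$ and $\Omega_0$, independent of the cavity size, such that for $\Omega>\Omega_0$ the operating point (3) has the following properties.*

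*(i) There is a stable uniform OFF state, of density $N_{\rm OFF}=\gamma^2N_*\Omega^{-2}[1+O(\Omega^{-2})]$.*

*(ii) Every cavity wavevector with $|\mathbf q-\mathbf q_0|<b/\sqrt\Omega$ carries a stationary stripe solution of Eq. (1). It tends to Eq. (4) with $s=s_*$ as $b\to0$ and $\Omega\to\infty$.*

*(iii) All two-dimensional Bogoliubov modes of each stripe are damped, apart from its rigid translation.*

Admissible values of $s_*$ exist for every $\kappa$, because $\Lambda\to\infty$ as $s\to1$. They can be located with the bound (SM, Sec. II)

$$
\Lambda(s)\le\frac{q^2+2\gamma}{4\sqrt{1-s^2}}+\frac{4\kappa^2}{\pi\gamma s}+\frac{4\kappa^2s}{3\pi q^2}. \tag{7}
$$

Our reference design keeps the loss rate $\kappa=0.1$ of Ref. [4] and takes $\gamma=0.2$. Equation (7) gives $\Lambda(0.8)<0.396$. For almost every $\lambda\in(0.396,0.4)$, the first crossing beyond $s=0.8$ has $\Lambda'>0$, so it is admissible. The two first-order Bragg modes then hold a fraction $f_1\ge0.0549$ of the light.

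The ON state need not grow from noise. A chirped pulse carrying the stripe harmonics takes the OFF state exactly to $\mathcal E_{\rm ON}$ in any chosen time $\tau$ (SM, Sec. VI). This is an instance of inverse engineering [12]. The pulse energy is

$$
\int_0^\tau\|\Gamma\|^2dt=\frac N\tau\left[1+O(\tau)+O(\Omega^{-1})\right], \tag{8}
$$

and no pulse of the same duration can improve on the leading term. For $\tau=1$, or 1 ps, that term is $N$. The write pulse of Ref. [4] uses $56N$ and completes the switch in about 50 ps. To erase, the hold beam is blanked for a few lifetimes.

*Switching contrast with vacuum noise* — The extinction ratio ER compares the Bragg power with the forward power, and the contrast is $\Delta{\rm ER}={\rm ER}^{\rm ON}-{\rm ER}^{\rm OFF}=10\log_{10}\mathcal C$. For both designs we take the Bragg port to be the two modes $\pm\mathbf q$. A wider port would collect more noise. To leading order in quantum fluctuations, each of these modes contains

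$$
n_q=\frac{U^2}{2(\epsilon^2+\kappa^2-U^2)} \tag{9}
$$

photons in the OFF state. Here $U=g(\mathbf q)N_{\rm OFF}$ and $\epsilon=q^2/2-\Omega+2N_{\rm OFF}+U$.

Reference [4] has $\Omega=5$, $N_{\rm OFF}=0.097$ and 2200 OFF-state photons. This gives $n_q=1.8\times10^{-5}$ and ${\rm ER}^{\rm OFF}=-78$ dB, far above the simulated $-147$ dB. With the reported ${\rm ER}^{\rm ON}=-23$ dB, the contrast is **55 dB**. Energy conservation limits it to 97 dB for any stationary ON state of that density and drive (SM, Sec. V). Raising $\Omega$ at the same relative position in the bistable window does not lower the floor, because $U$ and $\epsilon$ then grow together.

At the operating point (3), by contrast, $|U|\simeq\lambda\gamma^2/\Omega^2$ and $|\epsilon|\simeq\Omega$. Let $N_{\rm ph}$ be the ON-state photon number and $f_0\le1-f_1$ the fraction in the forward mode. For $\mathbf q=\mathbf q_0$,

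$$
\boxed{\;\mathcal C=N_{\rm ph}\,\frac{f_1}{f_0}\,\frac{\Omega^4}{\lambda^2\gamma^2}\left[1+O(\Omega^{-1})\right].\;} \tag{10}
$$

The ON/OFF power ratio of the Bragg port itself is $N_{\rm ph}f_1\Omega^6/(\lambda^2\gamma^4)$. Both quantities grow without bound per stored photon, at fixed cavity lifetime.

Little more can be gained from the hold beam. Any stationary ON state under a uniform drive satisfies (SM, Sec. V)

$$
\mathcal C\le N_{\rm ph}f_1\,\frac{(\Omega^2+\kappa^2)^2}{\kappa^2\,[g(\mathbf q)N]^2}. \tag{11}
$$

With $\gamma=2\kappa$, Eq. (10) is within a factor of four of this bound.

*Supersolid switch performance* — Table I compares the designs at the photon number $N_{\rm ph}=7.4\times10^4$ and the loss rate of Ref. [4]. Inserting $f_1/f_0\ge0.058$, $\lambda\le0.4$ and $\gamma=0.2$ into Eq. (10) gives $\mathcal C\ge6.7\times10^5\,\Omega^4$ at leading order. At $\Omega=50$ the contrast with vacuum noise is 71 dB above that of the original design under the same noise. It also exceeds the original noise-free value.

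| | Ref. [4], $\Omega=5$ | This work, $\Omega=50$ | This work, $\Omega=100$ |
|---|---|---|---|
| $\Delta$ER with vacuum noise (dB) | 55 | $\ge126$ | $\ge138$ |
| Bragg-port ON/OFF ratio with vacuum noise (dB) | 70 | $\ge173$ | $\ge191$ |
| Hold power $\Gamma^2/(\kappa^2N)$ | 68 | 4 | 4 |
| Write time | $\sim50$ ps | pulse duration | pulse duration |

TABLE I. Comparison at equal photon number and lifetime. The noise entries for Ref. [4] follow from Eq. (9) and its reported ON state. The entries for this work are leading-order values in $1/\Omega$. Energy conservation requires a hold power of at least 1.

*Experimental set-up* — For $\Omega=50$ the design calls for $N\simeq25$, a density already simulated in Ref. [5], and for $v_0\simeq0.434\,v_F$. In the reference units of Ref. [4], the detuning is 33 meV and the stripe period is 3.6 $\mu$m. With the photon-number calibration used there, a square cavity five periods wide holds $7.4\times10^4$ photons.

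The scheme has three practical costs. The drift must be stable to better than 0.1%, since $u-u_c\simeq0.002$. The write pulse must be spatially shaped and coherent with the hold beam. Erasure remains limited by the lifetime, and regaining full darkness takes of order $\kappa^{-1}\ln\mathcal C$.

The numbers also have limits. We have not computed $\Omega_0$, so Table I evaluates asymptotic formulas and is not a certified bound at $\Omega=50$. Equation (9), like Eq. (1), is the leading term for a weak interaction per photon. Corrections need not be small in the calibration of Ref. [4], but the gap between the two designs is the same at any common $N_{\rm ph}$. Disorder, temperature, Landau damping and detector noise are not included, and they would lower a measured contrast.

*Reconfigurability* — Reference [4] obtains a second ON state by adding a quantum well and changing its bias. Property (ii) provides many ON states with one well and a fixed bias. A square cavity of large side $L$ has about $b^2L^2/(4\pi\Omega)$ admissible wavevectors. Each gives a stable stripe with its own pair of output directions. Its contrast follows Eq. (10), with $\lambda$ replaced by $-N_*g(\mathbf q)=\lambda+O(b^2+\Omega^{-1})$.

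The write pulse alone selects the state, so the device is a latched router whose number of ports grows with its area. Coexisting roll patterns are familiar from simulations of Kerr cavities [13]. Here their stability is proved, together with a dark OFF state common to all ports.

*Conclusions* — Spontaneous pair emission sets the ultimate contrast of a supersolid switch. Marginal attraction and a near-minimal hold beam lower this floor as $\Omega^{-4}$ per stored photon, without lengthening the photon lifetime. The resulting ON states are stable in cavities of any size and can be written deterministically. An explicit value of $\Omega_0$ and an extension to two-dimensional lattices remain open.

---

# Supplemental Material

Throughout, $G=N_*g$ and $\lambda_q=-G(\mathbf q)$. The positive constants $c$ and $C$ do not depend on $\Omega$, on $b\le1$, or on the cavity size. We write $y_+=\max(y,0)$.

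## I. Interaction Kernel

Let $u<1$, $v=u|\cos\vartheta|$ and $y=k/2+v$. If $k/2\ge v$, both terms of Eq. (2) are nonnegative and $g>0$. If $y\le1$, then $g=2$. In the remaining case,

$$
\tfrac k2\,g=2y-\sqrt{y^2-1}-2v\ \ge\ \sqrt3-2v .
$$

The minimum over $y$ is nondegenerate and lies at $y=2/\sqrt3$. Hence at $u=u_c$ the kernel is positive except for nondegenerate zeros at $\pm\mathbf q_0$. Also $g\le2$, because $h$ is odd with slope at most 1.

At the zeros $\partial_ug=-4\sqrt3$, so Eq. (3) fixes $u=u_c+\lambda/(4\sqrt3N_*)+O(\Omega^{-2})$. For $|\mathbf q-\mathbf q_0|<b/\sqrt\Omega$ and large $\Omega$, three properties follow.

**(K1)** $g$ is negative only within $C/\sqrt\Omega$ of $\pm\mathbf q_0$. Moreover $G\ge-C$ and $\lambda_q=\lambda+O(b^2+\Omega^{-1})$.

**(K2)** For integers $n\ne\pm1$ we have $g(n\mathbf q)\ge c/(1+n^2)$. For small $\mathbf p$, the first two derivatives of $g$ at $n\mathbf q+\mathbf p$ are bounded by $Cg(n\mathbf q)$. Indeed, $g\sim4/k^2$ at large $k$, and the square-root singularities on the drift axis, at $k=2\pm\sqrt3$, are not multiples of $q_0$.

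**(K3)** For $|\mathbf p|\le C/\sqrt\Omega$, write $G(\mathbf q\pm\mathbf p)=-\lambda_q+\delta_e\pm\delta_o$. Taylor expansion, with $|\nabla g(\mathbf q)|\le C(b/\sqrt\Omega+1/\Omega)$, gives

$$
c\,\Omega p^2\le\delta_e\le C,\qquad|\delta_o|\le C(1+b\sqrt\Omega)\,p .
$$

## II. Incompressible Stripe

Let $\rho>0$ be even and periodic, with $\kappa\max R<\gamma$. The constants $\arcsin(\kappa\min R/\gamma)$ and $\arcsin(\kappa\max R/\gamma)$ are a subsolution and a supersolution of Eq. (5). A solution therefore lies between them. It is unique in $(0,\pi/2)$, because the sine is increasing there. It depends smoothly on $\rho\in H^1$, because the linearization $-\partial_x\rho\,\partial_x+2\gamma R\cos\varphi$ is positive.

Now take $\rho=1+s\cos qx$ and put $\zeta=\sqrt{1-s^2}$. We use the integrals

$$
\left\langle\frac{\sin^2qx}{\rho}\right\rangle=\frac1{1+\zeta},\qquad\left\langle\frac{\sin^2qx}{\rho^2}\right\rangle=\frac1{\zeta(1+\zeta)},
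$$

whose sum is $1/\zeta$. We bound the three terms of $\langle B\cos qx\rangle$ in turn.

*Diffraction.* Since $\frac12\langle R'^2\rangle=q^2(1-\zeta)/8$, differentiation in $s$ gives

$$
-\left\langle\frac{R''}{2R}\cos qx\right\rangle=\frac{q^2s}{8\zeta}.
$$

*Drive.* Integration by parts and $2\rho^{-3/2}\le\rho^{-1}+\rho^{-2}$ give

$$
-\left\langle\frac{\cos qx}{R}\right\rangle=\frac s2\left\langle\frac{\sin^2qx}{\rho^{3/2}}\right\rangle\le\frac s{4\zeta}.
$$

In addition, $1-\cos\varphi\le\sin^2\varphi\le2\kappa^2/\gamma^2$, and $R\ge1$ wherever $\cos qx>0$. With $\langle(\cos qx)_+\rangle=1/\pi$, the drive term lies between $-\gamma/\pi$ and $\gamma s/(4\zeta)+2\kappa^2/(\pi\gamma)$.

*Flow.* On $(0,\pi/q)$ the current $j=\rho\varphi'$ vanishes at both ends and satisfies

$$
j'=2R(\gamma\sin\varphi-\kappa R),\qquad(j'/R)'=2\gamma j\cos\varphi/\rho-2\kappa R'.
$$

Since $R'<0$, the second equation excludes a positive maximum, so $j\le0$. Thus $\gamma R\sin\varphi$ is decreasing, and its mean is $\kappa$ by Eq. (5). Its integral from $0$ to $x$ is therefore at least $\kappa x$, which gives $|j|\le2\kappa s\sin(qx)/q$. Consequently,

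$$
\tfrac12\langle\varphi'^2\cos qx\rangle\le\frac{2\kappa^2s^2}{q^2}\langle\sin^2qx\,(\cos qx)_+\rangle=\frac{2\kappa^2s^2}{3\pi q^2}.
$$

Adding the three upper bounds and multiplying by $2/s$ proves Eq. (7).

Integrating $j'\le2\gamma R$ from the other end gives $|j|\le2\gamma R(x)(\pi/q-x)$. Since $R\ge\cos(qx/2)\ge1-qx/\pi$, we obtain $|\varphi'|\le2\pi\gamma/q$ for all $s$. The drive and flow terms are thus bounded below, and the diffraction term forces $\Lambda\to\infty$ as $s\to1$. By Sard's theorem almost every $\lambda$ is a regular value of $\Lambda$, as used in the main text.

*Bragg fraction.* For $\gamma=2\kappa$ we have $0<\varphi<\pi/4$. Convexity of $\rho^{-1/2}$ gives $\langle R\cos qx\rangle=\frac s2\langle\sin^2qx/R\rangle\ge s/4$. Hence

$$
|\langle Re^{i\varphi}\cos qx\rangle|\ge\langle R\cos(\varphi-\tfrac\pi8)\cos qx\rangle\ge\frac s4-\frac{\sqrt2}{\pi}\left(1-\cos\frac\pi8\right).
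$$

For $s\ge0.8$ this is at least $0.1657$, so $f_1\ge2(0.1657)^2>0.0549$.

## III. Existence at Finite Detuning

Write $\mathcal E=\sqrt{N_*}\,\psi$ with $\psi=Re^{i\varphi}$. Since $G(0)=\Omega$, the stationary equation is

$$
(A-i\kappa)\psi=\gamma,\qquad A=-\tfrac12\nabla^2+W,\qquad W=G*(\rho-1). \tag{S1}
$$

After division by $\psi$, its imaginary part is Eq. (5) and its real part is $B+W=0$. Section II eliminates $\varphi$ and makes $B[\rho]$ a smooth map from $H^1$ to $H^{-1}$, on even functions of period $2\pi/q$.

Set $\rho=\rho_s+\xi$, with $\rho_s=1+s\cos qx$, $s$ near $s_*$, and $\langle\xi\cos qx\rangle=0$. Let $\Pi$ remove the $\cos qx$ component. We must solve

$$
\Pi B[\rho_s+\xi]+G*\xi=0,\qquad w(s)\equiv\langle B\cos qx\rangle=\tfrac12\lambda_qs. \tag{S2}
$$

The derivative $DB[\rho_s]$ equals $-\frac14\partial_x\rho_s^{-1}\partial_x$ plus an operator bounded on $L^2$. Define $T=\Pi DB[\rho_s]\Pi+G*$. By (K2) and $\|\xi\|^2\le\|\xi\|_{H^1}\|\xi\|_{H^{-1}}$,

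$$
\langle\xi\,T\xi\rangle\ge c\|\xi\|_{H^1}^2-C\|\xi\|^2+c\,\Omega\|\xi\|_{H^{-1}}^2\ge\tfrac c2\|\xi\|_{H^1}^2
$$

for large $\Omega$. So $T^{-1}:H^{-1}\to H^1$ is bounded uniformly in $\Omega$.

For a smooth $F$ in the range of $\Pi$, the function $\xi_1=G^{-1}F$ is $O(1/\Omega)$ in $H^1$. It satisfies $T\xi_1=F+O(1/\Omega)$ in $H^{-1}$. Hence $T^{-1}F=O(1/\Omega)$ in $H^1$.

The first equation of (S2) reads $\xi=-T^{-1}\Pi\{B[\rho_s]+O(\|\xi\|_{H^1}^2)\}$. Since $B[\rho_s]$ is smooth, this map is a contraction on a ball of radius $C/\Omega$. Differentiating the fixed point in $s$ gives

$$
[T+O(1/\Omega)]\,\partial_s\xi=-\Pi DB[\rho_s]\cos qx+O(1/\Omega),
$$

so $\partial_s\xi=O(1/\Omega)$ as well. Therefore $w(s)=s\Lambda(s)/2+O(1/\Omega)$, and the same estimate holds for the derivative.

The function $\Lambda$ and its derivative depend continuously on $q$, and $\Lambda'(s_*)>0$. The second equation of (S2) thus has a root near $s_*$ for small $b$ and large $\Omega$. This proves (ii).

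Finally, $W=G*\xi-2w\cos qx$ is uniformly bounded. By Eq. (S1), $\psi$ is uniformly bounded in $H^2$.

## IV. Linear Stability Analysis

### A. Positivity

The real part of Eq. (S1) is $AX=\gamma-\kappa R\sin\varphi\ge c$, where $X=R\cos\varphi>0$. For any perturbation $z$,

$$
\langle\bar zAz\rangle=\tfrac12\langle X^2|\nabla(z/X)|^2\rangle+\langle(AX/X)|z|^2\rangle .
$$

Hence $A\ge c>0$ in two dimensions.

We now regard complex fields as real two-component vectors, and let $J$ denote multiplication by $-i$. The linearized equation is

$$
\dot z=(JH-\kappa)z,\qquad Hz=Az+2\psi\,G*(\psi\cdot z).
$$

A mode with $JHz=\mu z$ evolves as $e^{(\mu-\kappa)t}$. We must exclude $\mathrm{Re}\,\mu\ge\kappa$, except for the translation.

After complexification, the problem splits into Bloch sectors $\mathbf p$ with $|p_x|\le q/2$. In each sector,

$$
H(\mathbf p)=A(\mathbf p)+2\sum_nG(n\mathbf q+\mathbf p)\,a_na_n^\dagger,\qquad a_n=\psi\,e^{inqx},
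$$

where $A(\mathbf p)=-\frac12(\nabla+i\mathbf p)^2+W\ge c$. Let $H_+(\mathbf p)$ be the same operator without the terms $n=\pm1$. By (K1), $H_+(\mathbf p)\ge A(\mathbf p)$.

An eigenvector satisfies $z^\dagger Hz=-\mu\,z^\dagger Jz$, where $z^\dagger Hz$ is real and $z^\dagger Jz$ is imaginary. If $\mathrm{Re}\,\mu\ne0$, then $z^\dagger Hz=0$. This has two consequences.

First, $H(\mathbf p)$ cannot be positive, so $p\le C/\sqrt\Omega$ by (K1).

Second, $\max_\pm|a_{\pm1}^\dagger z|\ge c\|z\|$. Since $\psi\cdot J\psi=0$, we also have $\mu\,a_{\pm1}^\dagger z=-[A(\mathbf p)Ja_{\pm1}]^\dagger z$, which is at most $C\|z\|$ in modulus. Thus $|\mu|\le C$.

### B. Co-periodic perturbations

At $\mathbf p=0$,

$$
H=H_+-4\lambda_q(\mathbf c\mathbf c^\dagger+\mathbf d\mathbf d^\dagger),\qquad\mathbf c=\psi\cos qx,\quad\mathbf d=\psi\sin qx .
$$

The vectors $\mathbf c$ and $\mathbf d$ have opposite parity, so they decouple. The eigenvalues with $\mathrm{Re}\,\mu>0$ are therefore the roots of

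$$
4\lambda_q\chi_c(\mu)=1\quad\text{or}\quad4\lambda_q\chi_d(\mu)=1,\qquad\chi_c=\mathbf c^\dagger(H_++\mu J)^{-1}\mathbf c,
$$

with $\chi_d$ defined in the same way.

The operator $S=H_+^{-1/2}JH_+^{-1/2}$ is real and antisymmetric. Its spectral decomposition gives

$$
\chi_{c,d}(\mu)=\int_0^\infty\frac{dm_{c,d}(\omega)}{\omega^2+\mu^2},\qquad dm_{c,d}\ge0. \tag{S3}
$$

The total weight of $m_c$ is $(J\mathbf c)^\dagger H_+J\mathbf c=\mathbf c^\dagger A\mathbf c\le C$, and likewise for $m_d$. In the right half-plane, a nonzero function of the form (S3) is real only for real $\mu$. There it is positive and has a negative derivative. It therefore suffices to evaluate the two functions at $\mu=\kappa$.

The translation mode obeys $(H+\kappa J)\partial_x\psi=0$. It is odd, so

$$
4\lambda_q\chi_d(\kappa)=1. \tag{S4}
$$

For the even sector, differentiate Eq. (S1) along the family of Sec. III, with $W=G*\xi-2w(s)\cos qx$. This gives $(H_++\kappa J)\partial_s\psi=2w'\mathbf c$. The constraint $\langle\rho\cos qx\rangle=s/2$ gives $\mathbf c^\dagger\partial_s\psi=1/4$. Hence

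$$
4\lambda_q\chi_c(\kappa)=\frac{\lambda_q}{2w'}\ \longrightarrow\ \frac{\lambda}{\lambda+s_*\Lambda'(s_*)}<1 \tag{S5}
$$

as $b\to0$ and $\Omega\to\infty$. The only root with $\mathrm{Re}\,\mu\ge\kappa$ at $\mathbf p=0$ is thus the simple root $\mu=\kappa$, which is the translation.

### C. Long-wavelength perturbations

Suppose that no choice of $b$ and $\Omega_0$ makes (iii) true. Then there is a sequence with $b\to0$ and $\Omega\to\infty$, along which some sector $\mathbf p\ne0$ has an eigenvalue with $\mathrm{Re}\,\mu\ge\kappa$. By part A, $|\mu|\le C$ and $p\le C/\sqrt\Omega$.

By (K2) and the bounds on $A$,

$$
H_+(\mathbf p)=H_+^{1/2}[1+K(\mathbf p)]H_+^{1/2},
$$

where $K(0)=0$ and the first two derivatives of $K$ are uniformly bounded. Also $\|(1+\mu S)^{-1}\|\le|\mu|/\mathrm{Re}\,\mu\le C$. So the $2\times2$ matrix of $[H_+(\mathbf p)+\mu J]^{-1}$ between $\mathbf c$ and $\mathbf d$ has two uniformly bounded derivatives in $\mathbf p$.

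Inversion sends $(\mathbf p,\mathbf c,\mathbf d)$ to $(-\mathbf p,\mathbf c,-\mathbf d)$. The diagonal entries of this matrix are therefore $\chi_{c,d}+O(p^2)$, and its off-diagonal entries are $O(p)$.

In the same basis, the omitted terms $n=\pm1$ have diagonal coefficient $-4(\lambda_q-\delta_e)$ and off-diagonal coefficients $\pm4i\delta_o$. The eigenvalue condition is the vanishing of a $2\times2$ determinant:

$$
[1-4(\lambda_q-\delta_e)\chi_c(\mu)]\,[1-4(\lambda_q-\delta_e)\chi_d(\mu)]=O(p^2+\delta_o^2)=o(\delta_e). \tag{S6}
$$

The last step uses (K3), which gives $p^2+\delta_o^2\le C(b^2+1/\Omega)\,\delta_e$.

Pass to a subsequence along which $\mu$ and $\delta_e$ converge and the measures $m_{c,d}$ converge vaguely. The functions $\chi_{c,d}$ then converge locally uniformly to limits of the form (S3). These limits are nonzero by Eqs. (S4) and (S5).

In the limit, one factor of Eq. (S6) vanishes. This forces $\mu$ to be real, with

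$$
1=4(\lambda-\delta_e)\chi(\mu)\le4\lambda\chi(\kappa).
$$

For $\chi_c$ this contradicts Eq. (S5). For $\chi_d$ it requires $\delta_e\to0$ and $\mu\to\kappa$. The first factor of Eq. (S6) then stays away from zero. Expanding the second factor with Eq. (S4) gives

$$
\mu-\kappa=-\frac{\delta_e\,[1+o(1)]}{4\lambda^2|\chi_d'(\kappa)|}.
$$

Since $\delta_e>0$, we find $\mathrm{Re}\,\mu<\kappa$, a contradiction. This proves (iii). The argument treats $\mathbf p$ as continuous, so $b$ and $\Omega_0$ do not depend on the cavity size.

## V. Extinction Ratio

The uniform states satisfy $N_{\rm OFF}[(\Omega-2N_{\rm OFF})^2+\kappa^2]=\Gamma^2$, whose lowest root is the one in (i). The fluctuations at $\pm\mathbf k$ have growth rates $-\kappa\pm\sqrt{U^2-\epsilon^2}$, with $U$ and $\epsilon$ evaluated at $\mathbf k$. Since $|U|\le2N_{\rm OFF}=O(1/\Omega)$, all of them are damped. This proves (i).

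With vacuum input noise, the moments $n=\langle\hat b_{\mathbf k}^\dagger\hat b_{\mathbf k}\rangle$ and $M=\langle\hat b_{\mathbf k}\hat b_{-\mathbf k}\rangle$ of the quantized fluctuations obey

$$
\dot n=-2\kappa n-2U\,\mathrm{Im}\,M,\qquad\dot M=-2(\kappa+i\epsilon)M-iU(2n+1).
$$

The stationary solution is Eq. (9), the standard result for a parametric oscillator below threshold.

The OFF state has $N_{\rm ph}N_{\rm OFF}/N$ forward photons, so

$$
\mathcal C=\frac{f_1}{f_0}\,\frac{N_{\rm ph}N_{\rm OFF}}{2n_qN}. \tag{S7}
$$

At the operating point (3), $N_{\rm OFF}/N=\gamma^2/\Omega^2$ and $2n_q=\lambda^2\gamma^4/\Omega^6$, with relative errors $O(1/\Omega)$. Equation (10) follows.

For any stationary ON state under a uniform drive, the balance of gain and loss gives $\kappa N\le|\Gamma||\langle\mathcal E\rangle|$. Equivalently,

$$
\Gamma^2\ge\kappa^2N/f_0. \tag{S8}
$$

In Ref. [4], $\Gamma=1.5$ and $N\simeq3.3$. Then $f_1/f_0\le68$, which limits the contrast to less than 97 dB.

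On the lower branch, $N_{\rm OFF}\ge\Gamma^2/(\Omega^2+\kappa^2)$. When $|\epsilon|\le\Omega$, as in both designs, Eq. (9) gives $2n_q\ge U^2/(\Omega^2+\kappa^2)$. Inserting these two inequalities and Eq. (S8) into Eq. (S7) proves Eq. (11).

## VI. Write and Erase Pulses

### A. Writing

Let $\sigma=t/\tau$, and define

$$
\theta(t)=-\Omega\int_t^\tau(1-\sigma^2)\,dt',\qquad Z=(1-\sigma)e^{-i\theta(0)}\mathcal E_{\rm OFF}+\sigma\mathcal E_{\rm ON}.
$$

The field $e^{i\theta}Z$ runs from $\mathcal E_{\rm OFF}$ at $t=0$ to $\mathcal E_{\rm ON}$ at $t=\tau$. By substitution, it solves Eq. (1) exactly under the drive

$$
\Gamma_{\rm wr}=e^{i\theta}\left[i\dot Z+\left(\tfrac12\nabla^2+i\kappa+\sigma^2\Omega-g*|Z|^2\right)Z\right].
$$

We have $g*|\mathcal E_{\rm ON}|^2=\Omega+W$ and $\sqrt{N_{\rm OFF}N}=O(1)$. Hence $\sigma^2\Omega-g*|Z|^2=O(1)$, so the chirp cancels the large nonlinear shift. Since also $\|\nabla^2Z\|=O(\sqrt N)$ and $\|\dot Z\|=\sqrt N\,[1+O(1/\Omega)]/\tau$, Eq. (8) follows.

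Conversely, Eq. (1) implies $d\|\mathcal E\|/dt\le\|\Gamma\|$. By the Cauchy–Schwarz inequality, any write pulse of duration $\tau$ has energy at least $(\sqrt N-\sqrt{N_{\rm OFF}})^2/\tau$.

### B. Erasing

Fix the cavity and let $\|g\|_2^2=\sum_{\mathbf k}g(\mathbf k)^2$, which is finite. Under the hold drive, the deviation $z=\mathcal E-\mathcal E_{\rm OFF}$ obeys the exact identity

$$
\tfrac12\frac{d}{dt}\|z\|^2=-\kappa\|z\|^2+\mathrm{Im}\left\langle\bar z\,\mathcal E_{\rm OFF}\;g*\left(2\,\mathrm{Re}(\bar{\mathcal E}_{\rm OFF}z)+|z|^2\right)\right\rangle .
$$

Using $|g|\le2$ and $|\langle\bar z\,g*|z|^2\rangle|\le\|g\|_2\|z\|^3$, we obtain

$$
\frac{d}{dt}\|z\|\le-\left(\kappa-4N_{\rm OFF}-\|g\|_2\sqrt{N_{\rm OFF}}\,\|z\|\right)\|z\|. \tag{S9}
$$

With the pump off, $\|\mathcal E\|$ decays exactly as $e^{-\kappa t}$. Blank it for a time $\kappa^{-1}\ln(\gamma\|g\|_2/\kappa)$. Since $\sqrt{N_{\rm OFF}N}\to\gamma/2$, the bracket in Eq. (S9) is then at least $\kappa/2-O(1/\Omega)$. For large $\Omega$, the field therefore converges exponentially to the OFF state once the hold beam returns, whichever stripe was stored.
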